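\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist{noitemsep,topsep=3pt,parsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\SLOCAL}{\ensuremath{\mathsf{SLOCAL}}\xspace}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On the Cost of Removing Randomness from\\ Local Distributed Graph Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
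\maketitle

\begin{abstract}
\noindent Any randomized \LOCAL algorithm for a locally checkable problem can be made
deterministic with the help of a network decomposition. The known method processes the
$\chi$ colors of the decomposition one after another. With clusters of diameter $D$, it slows
the algorithm down by a factor $\chi\cdot D$, which is $\widetilde\Omega(\log^2 n)$ even if the
decomposition is given for free. We show that this cost can be avoided, by a method in which
all clusters decide at the same time.
\begin{itemize}
\item We reduce the factor from $\chi\cdot D$ to $\poly(\log\chi,\log\log n)\cdot D$. Hence, after
  one preprocessing step that reads only the network, every high-probability algorithm
  for a locally checkable problem with polynomial-size inputs can be derandomized with slowdown
  $\tO(\log n)$. This is optimal up to $\poly(\log\log n)$ factors. In particular, instances of the
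  Lov\'asz Local Lemma with a polynomial criterion and arbitrary degree are then solved
  deterministically in $\tO(\log n)$ rounds each.
\item We determine how the slowdown on a preprocessed network depends on the error
  probability. For error $2^{-E}$ with $E\geq\log^3 n$, it is $\Theta(1+\log n/\log E)$.
\end{itemize}
We do not speed up the preprocessing, which takes $\tO(\log^2 n)$ rounds per unit of radius. Our
results show that it is the only remaining obstacle to optimal derandomization in the \LOCAL model.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How much time can randomness save in a distributed graph algorithm? For three decades, it was
open whether a $\poly(\log n)$-round randomized algorithm can always be matched by a
$\poly(\log n)$-round deterministic one. The paper of Ghaffari and Kuhn~\cite{GK19}, which is our
starting point, approached this question through two kinds of partial derandomization: using
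fewer random bits, and failing with smaller probability. Soon afterwards, Rozho\v{n} and
Ghaffari~\cite{RG20} proved that for locally checkable problems, randomness saves at most a
polylogarithmic factor. The question that remains is what this factor is. We call it the
\emph{slowdown} of derandomization. The known bounds are\footnote{Throughout, a tilde hides
$\poly(\log\log n)$ factors.}
\[
  \Omega\!\left(\frac{\log n}{\log\log n}\right)\;\leq\;\text{slowdown}\;\leq\;\tO(\log^2 n).
\]

The upper bound goes through network decompositions, and it pays $\log^2 n$ twice: (A)~for
computing the decomposition, and (B)~for using it. Cost~(B) has looked like the more fundamental
one, because it comes from an existential bound that no faster construction can change. It is the
ground on which the best construction is called near-optimal~\cite{GG24}, and it is the barrier
faced by deterministic algorithms for the general Lov\'asz Local Lemma (see, e.g., the discussion
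in~\cite{FHJM26}). In this paper, we lower cost~(B) to $\tO(\log n)$, where it meets the lower
bound. We first recall the relevant earlier work.

\subsection{An Overview of Earlier Work on the Slowdown}

\paragraph{Derandomization via Network Decomposition:}
A $(\chi,D)$-network decomposition~\cite{AGLP89} colors the nodes with $\chi$ colors so that every
monochromatic component, called a cluster, has diameter at most $D$. Ghaffari, Harris, and
Kuhn~\cite{GHK18} showed that the method of conditional expectations turns a randomized algorithm
into a deterministic one in the sequential model \SLOCAL of~\cite{GKM17}. Such an algorithm can
be run color by color. If the decomposition takes $T$ rounds to compute, the slowdown is
$O(T+\chi D)$. Ghaffari and Grunau~\cite{GG24} achieve $\chi,D=O(\log n)$ with $T=\tO(\log^2 n)$.
On the other hand, parameters that work for all $n$-node graphs must satisfy
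$\chi D=\widetilde\Omega(\log^2 n)$~\cite{LS93,GG24}.

\paragraph{Derandomization via a Union Bound:}
If an algorithm fails with probability smaller than the inverse of the number of instances, then
one fixed choice of random bits works for all instances, and there is no slowdown at all. This is
the argument of Adleman~\cite{Adl78}, which Chang, Kopelowitz, and Pettie~\cite{CKP16} brought to
the \LOCAL model. Even without inputs, it needs an error probability of about $2^{-n^2}$. Ghaffari
and Kuhn~\cite{GK19} asked how small the error has to be before an algorithm can be derandomized,
and they obtained answers by combining this argument with lying about $n$.

\paragraph{The Local Lemma and Error Reduction:}
Chang and Pettie~\cite{CP19} observed that an algorithm for the Lov\'asz Local Lemma (LLL) can
reduce the error of any other algorithm, by treating its random bits as variables and its local
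failures as bad events. Recently, Flin, Ghaffari, Halld\'orsson, Maus, and Nolin~\cite{FGHMN26}
solved the LLL with a polynomial criterion in $\poly(\log\log n)$ randomized rounds, for all
degrees. Derandomizing their algorithm as above takes $\tO(\log^2 n)$ rounds.

\paragraph{Lower Bounds and Known Networks:}
The lower bound on the slowdown comes from sinkless orientation, which takes $\Theta(\log\log n)$
rounds with randomness and $\Theta(\log n)$ rounds without~\cite{BFH16,CKP16,GS17}; further
problems with the same ratio appear in~\cite{BBOS20}. The deterministic lower bound persists in the
\emph{Supported} \LOCAL model~\cite{SS13}, where the network is known in advance and only the
inputs are new~\cite{BKK23}. In that model cost~(A) disappears and cost~(B)
stays~\cite{FHSS19}, so the known bounds on the slowdown were the same as those displayed above.

\subsection{Our Contribution}

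We ask two questions. Do the colors of a decomposition have to be processed one after another?
And how does the slowdown depend on the error probability of the randomized algorithm? In what
follows, $R$ is the round complexity of the randomized algorithm, $r$ is the radius in which
solutions are checked, and the slowdown is measured relative to $R+r$. Inputs have
$\poly(n)$ bits per node.

\subsubsection{Direction 1 --- How much do the colors cost?}

We improve the dependence on the number of colors exponentially. In Theorem~\ref{thm:main}, we
show that every high-probability algorithm can be derandomized with slowdown
\[
  (T+D)\cdot\poly(\log\chi,\log\log n)\qquad\text{instead of}\qquad O(T+\chi D).
\]
The part that involves $T$ does not look at the inputs, and it need not be repeated for the next
instance or the next problem. This has three consequences.

\smallskip\noindent(\textbf{I}) In the Supported \LOCAL model, the slowdown of derandomization is
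$\widetilde\Theta(\log n)$ (Corollary~\ref{cor:preprocessing} and Theorem~\ref{thm:lower}). For
example, every problem with constant checking radius and a $\poly(\log\log n)$-round randomized
algorithm has an $\tO(\log n)$-round deterministic algorithm in this model.

\smallskip\noindent(\textbf{II}) In the ordinary \LOCAL model, a sequence of $k$ LLL instances of
arbitrary degree, each of which may depend on the solutions of the earlier ones, can be solved
deterministically in $\tO(\log^2 n+k\log n)$ rounds (Corollary~\ref{cor:lll}). The color-by-color
method needs $\tO(k\log^2 n)$. Such sequences are typical of semi-random algorithms. For instance,
the algorithm of Pettie and Su for coloring triangle-free graphs makes $O(\log\Delta+\log^* n)$
calls to the LLL~\cite{PS15,DZ26}. We handle $O(\log n)$ calls in the time previously needed for one.

\smallskip\noindent(\textbf{III}) A faster construction of network decompositions would now speed up
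the derandomization of all locally checkable problems, even if it used $2^{\poly(\log\log n)}$
colors. Conversely, a problem with slowdown $\log^{1+\eps}n$ would rule out all such constructions
with $T+D\leq\log^{1+\eps/2}n$.

\paragraph{The Method:}
We fix once and for all a table that offers each identifier $\poly(n)$ random tapes. Each cluster
picks a column of the table, and its nodes use the tapes in that column. Whether a node $v$ ends up
satisfied depends jointly on the choices of all clusters near $v$, which is the reason why clusters
normally take turns. We show that for a suitable table, $v$ can protect itself by \emph{vetoing} a
few columns for each nearby cluster \emph{separately}: every combination of the remaining columns
satisfies $v$. Each cluster then picks a column that nobody has vetoed, without talking to any
other cluster. If each node sees at most $m$ clusters, this works as soon as the error probability
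is $n^{-O(m)}$ (Theorem~\ref{thm:veto}). For $m=O(\log n)$, the algorithm of~\cite{FGHMN26}
brings the error down to this level at a cost of $\poly(\log\log n)$.

Several of the ingredients have precedents. The table is obtained as in~\cite{Adl78,CKP16}. We
count disjoint failures as in the disjointness lemma of Erd\H{o}s and Tetali~\cite{ET90}, and we use
the familiar fact that a maximal disjoint subfamily meets every member of a family. Choosing a
value that the neighbors have not excluded, from a set system fixed in advance, is in the spirit of
Linial's color reduction~\cite{Lin92} and its extension to conflict coloring~\cite{FHK16}. Sharing a
short seed within each cluster appears in~\cite{GK19}. Closest to our work, Ghaffari and
Grunau~\cite{GG23} let all clusters of a low-degree partition round a fractional solution in
parallel. They use that the constraints of matching and independent set are sums, whose slack can be
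divided among the clusters. Our method needs no structure in the constraints.

\subsubsection{Direction 2 --- Error probability vs.\ slowdown}

Suppose that an algorithm fails with probability $2^{-E}$, where $E\geq\log^3 n$. We show that on a
known network, the slowdown is
\[
  \Theta\!\left(1+\frac{\log n}{\log E}\right),
\]
with no hidden $\log\log n$ factors (Theorems~\ref{thm:upper} and~\ref{thm:lower}). This interpolates
between the two earlier methods of derandomization, and it does not rely on~\cite{FGHMN26}. The
lower bound is an adaptation of~\cite{BKK23} to large degrees. Without any preprocessing, we show
that error $2^{-O(n\log n)}$ suffices for a constant slowdown, and that the slowdown is
$\tO(\log^{2-2\eps}n)$ when $\log E\geq\log^{1/2+\eps}n$ for a constant $0<\eps\leq 1/2$
(Corollary~\ref{cor:plain}).

\paragraph{What We Do Not Show:}
For a single instance on an unknown network and error $1/\poly(n)$, the slowdown is still
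$\tO(\log^2 n)$, because of cost~(A). Our method derandomizes algorithms, and it does not simulate
arbitrary \SLOCAL algorithms. Like the earlier general methods, it uses unbounded messages and
unbounded local computation.

\section{Model and Preliminaries}
\label{sec:model}

\paragraph{Communication Model:}
We work in the \LOCAL model~\cite{Lin92}. The network is a graph $G$ with at most $n$ nodes, which
know $n$ and exchange messages of unbounded size in synchronous rounds. We fix an integer constant
$c\geq 3$. Every node $v$ has a unique identifier $\id(v)\in[n^c]=\{1,\dots,n^c\}$, knows the
identifiers of its neighbors, and has an input of at most $n^c$ bits. We assume that $n$ exceeds a
suitable constant, and logarithms are to base~$2$.

We write $B(v,t)$ for the set of nodes within distance $t$ of $v$, and $G^t$ for the graph that
joins distinct nodes at distance at most $t$. The \emph{$t$-view} of $v$ consists of $\id(v)$ and
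the identifiers, inputs, and neighbor lists of all nodes in $B(v,t)$. It can be collected in $t$
rounds. On a \emph{known network}, i.e., in the Supported \LOCAL model, every node initially also
knows all of $G$ with its identifiers, but not the inputs of other nodes.

\paragraph{Problems and Randomized Algorithms:}
A problem $\calP$ with \emph{checking radius} $r\geq 1$ consists of a family of legal instances and
a deterministic $r$-round checker. Given the outputs, the checker makes each node accept or reject,
and the outputs are a solution if all nodes accept. Both $r$ and the checker may depend on $n$. In a
randomized algorithm, every node has a private \emph{tape}, which is an infinite string of
independent fair bits. If the algorithm takes $R$ rounds, then the verdict of the checker at $v$ is
a function of the $(R+r)$-view of $v$ and of the tapes in $B(v,R+r)$.

\begin{definition}[Local Error, Reliable Algorithm]\label{def:error}
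A randomized algorithm has \emph{local error} $p$ if on every legal instance, every fixed node
rejects with probability at most $p$. An $R$-round algorithm is \emph{reliable} if it has local
error $p$ with $pd^{1000}<1$, where $d\geq 2$ bounds the maximum degree of $G^{2(R+r)}$ on all legal
instances.
\end{definition}

The local error is at most the overall probability of failure. An algorithm that succeeds with
high probability, meaning $1-n^{-\gamma}$ for a constant $\gamma$ of our choice, is reliable with $d=n$.

\paragraph{Network Decompositions and Partitions:}
A \emph{$(\chi,D)$-decomposition} of a graph, where $D\geq1$, is a coloring of its nodes with $\chi$
colors such that any two nodes of the same monochromatic component are within distance $D$ in the
graph. Our algorithms never use the colors themselves. They only need the following structure.

\begin{definition}[Partition]\label{def:partition}
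A \emph{$(t,m,D)$-partition} of $G$ assigns to every node a \emph{leader} within distance $D$, such
that for every $v$, the nodes of $B(v,t)$ have at most $m$ distinct leaders. The nodes with a common
leader form a \emph{cluster}. The partition is \emph{given} if every node knows the identifier of its leader.
\end{definition}

\begin{lemma}\label{lem:nd-to-partition}
From a $(\chi,D)$-decomposition of $G^{2t}$, a $(t,\chi,2tD)$-partition of $G$ can be computed in
$O(tD)$ rounds.
\end{lemma}
\begin{proof}
In $2t(D+1)$ rounds, every node learns its monochromatic component in $G^{2t}$. It takes the member
with the smallest identifier as its leader. A ball $B(v,t)$ is a clique in $G^{2t}$, so it meets at
most one component of each color.
\end{proof}

We use two constructions of Ghaffari and Grunau.

\begin{theorem}[\cite{GG24,GG23}]\label{thm:gg}
The following can be computed deterministically in the \LOCAL model.
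\begin{enumerate}[label=(\alph*)]
\item An $(O(\log n),O(\log n))$-decomposition, in $\tO(\log^2 n)$ rounds.
\item For any $1\leq\alpha\leq\log n$, a $\big(1,2^{\tO(\log n)/\alpha},O(\alpha)\big)$-partition, in
  $\tO(\alpha^2\log n)$ rounds.
\end{enumerate}
\end{theorem}

\paragraph{The Lov\'asz Local Lemma:}
An LLL instance consists of independent random variables and of bad events, each determined by some
of the variables. A \emph{dependency graph} has one node for each event and contains an edge between
any two events that share a variable. It serves as the network. Each node knows its event, the
variables of that event, and their distributions. It must output values for these variables that
avoid the event and agree with the outputs of the other nodes.

\begin{theorem}[{\cite[Theorem 1.1]{FGHMN26}}]\label{thm:lll}
There is a constant $\kappa\geq1$ with the following property. An LLL instance with $N$ events,
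dependency degree at most $d\geq 2$, and event probabilities at most $p$, where $pd^{1000}<1$ and the
nodes know $N$, $p$, and $d$, can be solved in $O((\log\log N)^\kappa)$ randomized rounds with
probability at least $1-1/N$.
\end{theorem}

The theorem also applies to instances with fewer than $N$ events, since we can add isolated events
that never occur.

\section{Letting All Clusters Decide at Once}
\label{sec:main}

In Section~\ref{sec:veto}, we derandomize algorithms whose error is small compared to the number of
clusters that a node sees. That part is self-contained. In Section~\ref{sec:whp}, we extend the
result to all reliable algorithms.

\subsection{Derandomization by Vetoes}
\label{sec:veto}

\begin{theorem}\label{thm:veto}
Let $\calP$ be a problem with checking radius $r$, let $m\geq1$, and let $\calA$ be an $R$-round
randomized algorithm for $\calP$ with local error $\delta\leq n^{-(c+6)m}$. Put $t=R+r$. There is a
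deterministic algorithm that, given a $(t,m,D)$-partition of the network $G$, solves $\calP$ in at
most $3t+2D$ rounds. The instance of $\calP$ may live on $G$ or on any subgraph of $G$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:table} below provides a table of tapes in which no node can fail in many disjoint
ways. Lemma~\ref{lem:algorithm} shows how the clusters select their tapes from such a table within
the stated time.
\end{proof}

We first fix the terminology of the two lemmas.

\paragraph{Configurations, Tables, and Patterns:}
A \emph{configuration} consists of the $t$-view of a node $v$ in some legal instance, together with
an ordered partition of $B(v,t)$ into nonempty parts $P_1,\dots,P_q$, where $1\leq q\leq m$. To
describe it, we list at most $n$ nodes, each with an identifier, an input, a neighbor list, and a
part number. Hence there are at most $2^L$ configurations, where
\[
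  L=n^{c+3}.\qquad\text{We also put}\qquad Q=nL+1\leq n^{c+5}.
\]
A \emph{table} $\omega$ contains a tape $\omega(i,j)$ for every identifier $i\in[n^c]$ and every
\emph{column} $j\in[Q]$. A \emph{pattern} for a configuration is a vector
$a=(a_1,\dots,a_q)\in[Q]^q$. It is \emph{bad} if $v$ rejects when $\calA$ is run with the tape
$\omega(\id(u),a_h)$ at every node $u\in P_h$, for $h=1,\dots,q$. This depends only on the
configuration, the pattern, and the table. Two patterns $a$ and $b$ are \emph{disjoint} if
$a_h\neq b_h$ for every $h$.

Since $2^L$ can be far larger than $1/\delta$, we cannot expect a table without bad patterns. We
settle for a weaker property.

\begin{lemma}\label{lem:table}
There is a table for which no configuration has $L+1$ pairwise disjoint bad patterns.
\end{lemma}
\begin{proof}
Fill the table with independent random tapes. Fix a configuration and $L+1$ pairwise disjoint
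patterns for it. A single pattern gives distinct entries of the table to distinct nodes, because
identifiers are unique. These tapes are therefore distributed as in an actual run of $\calA$, and
the pattern is bad with probability at most $\delta$.

Two disjoint patterns have no entry in common, as they use different columns in the row of each
node. So the $L+1$ patterns read pairwise disjoint sets of entries, and all of them are bad with
probability at most $\delta^{L+1}$. A configuration has at most $Q^m$ patterns, and
$Q^m\delta\leq n^{-m}\leq 1/2$. By a union bound over all configurations and all choices of
patterns, the table violates the claim with probability at most
\[
  2^L\cdot (Q^m\delta)^{L+1}\;\leq\;2^L\cdot 2^{-(L+1)}\;<\;1.\qedhere
\]
\end{proof}

We fix such a table and make it part of the deterministic algorithm. It depends on $\calP$, $\calA$,
$n$, and $m$, but not on the instance or the partition.

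\begin{lemma}\label{lem:algorithm}
Given the table of Lemma~\ref{lem:table} and a $(t,m,D)$-partition of $G$, every legal instance on a
subgraph of $G$ can be solved deterministically in at most $3t+2D$ rounds.
\end{lemma}
\begin{proof}
Views and balls refer to the graph of the instance, while messages to and from leaders travel in
$G$. A ball in a subgraph is contained in the corresponding ball of $G$, so every ball $B(v,t)$ meets at most $m$ clusters.

\paragraph{Algorithm:}
\begin{enumerate}
\item Every node $v$ collects its $t$-view and the leaders of the nodes in $B(v,t)$. The clusters
  split $B(v,t)$ into parts $P_1,\dots,P_q$, which $v$ orders by the identifiers of their leaders.
  This is a configuration. Node $v$ chooses an inclusion-maximal family $\calF_v$ of pairwise
  disjoint bad patterns for it. The family may be empty.
\item For each $h\in[q]$, node $v$ sends the set $\{a_h: a\in\calF_v\}$ to the leader of the nodes in
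  $P_h$. We say that $v$ \emph{vetoes} these columns for that cluster.
\item Every leader picks the smallest column that no node has vetoed for its cluster, and announces
  it to the cluster.
\item The nodes run $\calA$. A node $u$ whose leader picked column $j$ uses the tape $\omega(\id(u),j)$.
\end{enumerate}
The four steps take $t$, $t+D$, $D$, and $R\leq t$ rounds, respectively.

\paragraph{Correctness:}
By Lemma~\ref{lem:table}, we have $|\calF_v|\leq L$ for every $v$. Thus at most $nL<Q$ columns are
vetoed for any cluster, and Step~3 is always possible.

Now consider a node $v$, and let $a^*_h$ be the column picked by the cluster that contains $P_h$.
Since $v$ has not vetoed this column for this cluster, we have $a^*_h\neq a_h$ for every
$a\in\calF_v$. This holds for every $h$, so the pattern $a^*=(a^*_1,\dots,a^*_q)$ is disjoint from
all members of $\calF_v$, and in particular it is not one of them. If $a^*$ were bad, we could add it
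to $\calF_v$, contradicting maximality. Hence $a^*$ is not bad. As $a^*$ describes exactly the tapes
that $B(v,t)$ uses in Step~4, node $v$ accepts.
\end{proof}

\subsection{Algorithms That Succeed with High Probability}
\label{sec:whp}

Theorem~\ref{thm:veto} with $m=\Theta(\log n)$ asks for error $2^{-\Theta(\log^2 n)}$, which is more
than a typical algorithm provides. We close the gap by combining the reduction of Chang and
Pettie~\cite{CP19} with Theorem~\ref{thm:lll}.

\begin{lemma}\label{lem:amplify}
Suppose that a problem with checking radius $r$ has a reliable $R$-round algorithm. Then for every
integer $E\geq\log n$, it has a randomized algorithm with local error $2^{-E}$ that takes
$O((R+r)\log^\kappa E)$ rounds.
\end{lemma}
\begin{proof}
Let $\calA$ be the given algorithm and let $t=R+r$. Form an LLL instance whose variables are the
tapes of $\calA$. The event of a node $v$ is that $v$ rejects, and its variables are the tapes in
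$B(v,t)$. Node $v$ learns this event in $t$ rounds. The graph $G^{2t}$ is a dependency graph, and the
condition $pd^{1000}<1$ holds by Definition~\ref{def:error}.

Apply Theorem~\ref{thm:lll} with $N=2^E\geq n$. This takes $O(\log^\kappa E)$ rounds on $G^{2t}$,
each of which costs $2t$ rounds on $G$. With probability at least $1-2^{-E}$, it produces tapes on
which no node rejects. The nodes then run $\calA$ on these tapes. A node that has received no tape
uses an arbitrary one.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
For all integers $\tau,\chi\geq1$, there is a radius $s=O\big(\tau\log^\kappa(\chi\log n)\big)$ such
that the following holds for every problem $\calP$ with checking radius $r$ that has a reliable
$R$-round algorithm with $R+r\leq\tau$.
\begin{enumerate}[label=(\alph*)]
\item Given a $(\chi,D)$-decomposition of $G^{2s}$, every legal instance of $\calP$ on $G$ or on a
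  subgraph of $G$ can be solved deterministically in $O(sD)$ rounds.
\item If $(\chi,D)$-decompositions of all graphs with at most $n$ nodes can be computed
  deterministically in $T$ rounds, then $\calP$ can be solved deterministically in $O(s(T+D))$ rounds.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:amplify} with $E=\lceil(c+6)\chi\log n\rceil$. We obtain an algorithm with local
error at most $n^{-(c+6)\chi}$ whose round complexity $R'$ satisfies $R'+r\leq s$, for a value
$s=O(\tau\log^\kappa(\chi\log n))$ that does not depend on $\calP$. By
Lemma~\ref{lem:nd-to-partition}, the decomposition yields an $(s,\chi,2sD)$-partition in $O(sD)$
rounds. This is also an $(R'+r,\chi,2sD)$-partition. Theorem~\ref{thm:veto} with $m=\chi$ now solves
$\calP$ in at most $3s+4sD$ rounds, which proves~(a). For~(b), we first compute the decomposition of
$G^{2s}$, in $O(s(T+1))$ rounds.
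\end{proof}

\begin{corollary}\label{cor:preprocessing}
For every $\tau\geq1$, there is a deterministic preprocessing algorithm that takes
$\tau\cdot\tO(\log^2 n)$ rounds and reads only the network and its identifiers. After it has run once,
every instance of every problem with a reliable algorithm and $R+r\leq\tau$ can be solved
deterministically in $\tau\cdot\tO(\log n)$ rounds. On a known network, such a problem can be solved
deterministically in $(R+r)\cdot\tO(\log n)$ rounds in total.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:main}(a) with $\chi,D=O(\log n)$, so that $s=\tau\cdot\poly(\log\log n)$. The
preprocessing runs the algorithm of Theorem~\ref{thm:gg}(a) on $G^{2s}$. On a known network, we take
$\tau=R+r$, and every node simulates the preprocessing without communication.
\end{proof}

The last statement also covers randomized algorithms that themselves use the knowledge of the
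network: a description of $G$ has $\poly(n)$ bits, so we may treat it as a part of every input.

We next state what we get for the LLL itself. Say that an LLL instance is \emph{hosted} by $G$ if
every node holds at most one event and the dependency graph is a subgraph of $G^b$, for a fixed
constant $b$. The input of a node describes its event, its variables with their distributions, and its
neighbors in the dependency graph, in $\poly(n)$ bits under an arbitrary fixed encoding.

\begin{corollary}\label{cor:lll}
Any sequence of $k$ LLL instances that are hosted by $G$ and satisfy $pd^{1000}<1$, for known bounds
$p$ and $d\geq2$, can be solved deterministically in $\tO(\log^2 n+k\log n)$ rounds of the \LOCAL
model. Each instance may depend on the solutions of the previous ones. On a known network, each
instance takes $\tO(\log n)$ rounds.
\end{corollary}
\begin{proof}
Solving a hosted instance is a problem on $G$ with checking radius $b$. Let $\chi=O(\log n)$ be the
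number of colors in Theorem~\ref{thm:gg}(a). Theorem~\ref{thm:lll} with $N=n^{(c+6)\chi}$ gives an
algorithm for this problem with local error $n^{-(c+6)\chi}$ and $R=\poly(\log\log n)$ rounds. By
Theorem~\ref{thm:gg}(a) and Lemma~\ref{lem:nd-to-partition}, we compute an
$(R+b,\chi,\tO(\log n))$-partition once, in $\tO(\log^2 n)$ rounds. We then apply
Theorem~\ref{thm:veto} to each instance in turn. That algorithm is correct on all legal instances, so
it does not matter how they are chosen.
\end{proof}

\section{Slowdown vs.\ Error Probability Trade-Offs}
\label{sec:tradeoff}

The smaller the error, the more clusters a node may see in Theorem~\ref{thm:veto}, and so the smaller
the clusters can be. In this section, we show that the resulting trade-off is optimal on known
networks, up to a constant factor. We start with a standard fact.

\begin{lemma}[cf.~\cite{AP90,LS93}]\label{lem:carving}
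For every integer $\alpha\geq1$, every graph with at most $n$ nodes has a $(\chi,2\alpha)$-decomposition with
$\chi\leq n^{1/\alpha}\ln n+1$.
\end{lemma}
\begin{proof}
To form a color class, let $W$ be the set of uncolored nodes. While $W$ is nonempty, pick $v\in W$ and
consider the balls around $v$ in the subgraph induced by $W$. For some radius $i<\alpha$, the ball of
radius $i+1$ is at most $n^{1/\alpha}$ times as large as the ball of radius $i$. Color the smaller ball
and delete the larger one from $W$. The colored balls are pairwise non-adjacent, and they contain at
least an $n^{-1/\alpha}$ fraction of the previously uncolored nodes. After
$\lfloor n^{1/\alpha}\ln n\rfloor+1$ colors, no node is left.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $E\geq\log^3 n$. If a problem with checking radius $r$ has an $R$-round algorithm with local error
$2^{-E}$, then on a known network it can be solved deterministically in
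$O\big((R+r)(1+\log n/\log E)\big)$ rounds.
\end{theorem}
\begin{proof}
Let $t=R+r$ and $\alpha=\lceil4\log n/\log E\rceil$, so that $n^{1/\alpha}\leq E^{1/4}$. Without
communication, all nodes compute the same decomposition of $G^{2t}$ from Lemma~\ref{lem:carving}. By
Lemma~\ref{lem:nd-to-partition}, it yields a $(t,m,4t\alpha)$-partition with $m\leq E^{1/4}\ln n+1$.
Since $\log^2 n\leq E^{2/3}$, we have $(c+6)m\log n=O(E^{11/12})$, which is at most $E$ for large $n$.
Thus $2^{-E}\leq n^{-(c+6)m}$, and Theorem~\ref{thm:veto} solves the problem in $O(t\alpha)$ rounds.
\end{proof}

For the matching lower bound, we follow the round elimination proof of Balliu et al.~\cite{BKK23} for
sinkless orientation, with a larger degree. We include the proof for completeness.

\begin{theorem}\label{thm:lower}
There is a constant $\eps>0$ such that for $\log n\leq E\leq n^\eps$, some problem with checking radius
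$1$ has a zero-round randomized algorithm that fails with probability at most $2^{-E}$, while every
deterministic algorithm needs $\Omega(\log n/\log E)$ rounds, even on a known network.
\end{theorem}
\begin{proof}
Let $\Delta=\lceil E+\log n\rceil$. The input marks some of the edges, and each node knows which of its
edges are marked. Each node outputs one bit for each of its edges. An edge points to the endpoint with
the larger identifier if its two bits agree, and to the other endpoint otherwise. A node rejects if it
has at least $\Delta$ marked edges and all of them point to it. If all bits are random, then some node
rejects with probability at most $n2^{-\Delta}\leq2^{-E}$.

\paragraph{The Network:}
Let $g=\lfloor\log(n/8)/\log(2\Delta)\rfloor=\Omega(\log n/\log E)$. For small enough $\eps$, we have
$g\geq14$. By a theorem of Erd\H{o}s and Sachs~\cite{ES63}, for all $k,g\geq3$ there is a $k$-regular
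graph of girth at least $g$ with at most $4k^g$ nodes. Let $G$ be the bipartite double cover of such a
graph for $k=2\Delta-1$. It is $(2\Delta-1)$-regular, has girth at least $g$, and has at most $n$ nodes.

Let $M(v,\rho)$ be the set of edges with an endpoint in $B(v,\rho)$. A \emph{$\rho$-rule} for a side $X$
of $G$ lets each $v\in X$ orient its edges as a function of the marks on $M(v,\rho)$, such that no node of
either side rejects under any marking. A deterministic $T$-round algorithm gives a $(T+1)$-rule.

\paragraph{Eliminating a Round:}
Let $X$ and $Y$ be the two sides, and suppose that $X$ has a $\rho$-rule, where $\rho\geq1$ and
$2\rho+5<g$. We define a $(\rho-1)$-rule for $Y$. A node $u\in Y$ orients an edge $uv$ toward $v$ if the
old rule does so under \emph{every} marking that agrees with the actual one on $M(u,\rho-1)$. Otherwise,
it orients the edge toward itself.

An edge that the old rule orients away from $v\in X$ under the actual marking keeps its orientation, so
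no node of $X$ rejects. Suppose that some $u\in Y$ rejects. Then for each marked edge $uv$, there is a way
to mark $Z_v=M(v,\rho)\setminus M(u,\rho-1)$ that makes the old rule orient $uv$ toward $u$. By the bound
on the girth, $B(u,\rho+2)$ induces a tree. A node of $B(v,\rho)$ outside the branch of $v$ in this tree
lies in $B(u,\rho-1)$. Hence $Z_v$ lies within the branch of $v$, and the sets $Z_v$ are pairwise
disjoint. We can therefore combine their markings, keeping the marks on $M(u,\rho-1)$. Under the
resulting marking, $u$ rejects with the old rule, a contradiction.

\paragraph{No Rule of Radius Zero:}
Suppose that $X$ has a $0$-rule. Call an edge $uv$ with $v\in X$ \emph{claimable} if there is a marking of
the edges of $v$ under which $uv$ is marked and oriented toward $u$. If $v$ had $\Delta$ edges that are not
claimable, then marking exactly these would make $v$ reject. So every $v\in X$ has at least $\Delta$
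claimable edges. As $|X|=|Y|$, some $u\in Y$ has $\Delta$ claimable edges $uv_1,\dots,uv_\Delta$. Mark the
edges of each $v_i$ so that $uv_i$ is marked and oriented toward $u$, and leave all other edges unmarked.
This is consistent, because distinct nodes of $X$ share no edge. Now $u$ rejects, a contradiction.

\medskip
It follows that $2(T+1)+5\geq g$, and thus $T\geq(g-7)/2\geq g/4$.
\end{proof}

With $E=\Theta(\log n)$, Theorem~\ref{thm:lower} shows that the slowdown in
Corollary~\ref{cor:preprocessing} cannot be $o(\log n/\log\log n)$. We conclude with what
Theorem~\ref{thm:veto} gives when nothing is known about the network.

\begin{corollary}\label{cor:plain}
Suppose that a problem with checking radius $r$ has an $R$-round algorithm with local error $2^{-E}$. In
the \LOCAL model, without preprocessing, it can be solved deterministically
\begin{enumerate}[label=(\alph*)]
\item in $3(R+r)$ rounds, if $E\geq(c+6)\,n\log n$;
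\item in $(R+r)\cdot\tO(\log^3 n/\log^2E)$ rounds, if $2^{\sqrt{\log n}}\leq E\leq n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $t=R+r$. For~(a), let every node be its own leader. This is a $(t,n,0)$-partition, and
Theorem~\ref{thm:veto} applies. For~(b), run the algorithm of Theorem~\ref{thm:gg}(b) on $G^t$, with
$\alpha=\tO(\log n)/\log E$ large enough that the degree bound $2^{\tO(\log n)/\alpha}$ is at most
$\sqrt E$. We have $\alpha\leq\log n$, because $\log E\geq\sqrt{\log n}$. In
$t\cdot\tO(\alpha^2\log n)$ rounds, we obtain a $(t,\sqrt E,O(t\alpha))$-partition of $G$. Since
$(c+6)\sqrt E\log n\leq E$, Theorem~\ref{thm:veto} applies again.
\end{proof}

\paragraph{Remark:}
The main question that we leave open is whether a $(1,\poly(\log n),\tO(\log n))$-partition can be computed
deterministically in $\tO(\log n)$ rounds. By Lemma~\ref{lem:amplify} and Theorem~\ref{thm:veto}, such an
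algorithm, run on a power of the network, would show that the slowdown of derandomization is
$\widetilde\Theta(\log n)$ also for a single instance on an unknown network.

\end{document}
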